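# The Ising model in nonnegative field is never Poisson representable in dimension two or more

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random set is Poisson representable if it is the union of a Poisson process of sets. Forsström, Gantert and Steif asked whether the Ising model on ℤ^d, d ≥ 2, is Poisson representable at some temperature. We show that it never is. The result covers every Gibbs measure, every finite-range ferromagnetic coupling that connects the lattice, and every field h ≥ 0. It fails in a strong negative field and on regular trees. We also answer their question about the infinite percolation cluster, and show that representability rules out the coexistence of translation-invariant phases for every finite-range interaction on {0,1}^{ℤ^d}.

## 1. Introduction

Let V be countable and let ν be a σ-finite measure on the nonempty subsets of V. Take a Poisson process with intensity ν, call its points *shocks*, and let X^ν be their union. Shocks may be infinite. A random subset of V is *(Poisson) representable* if it has the law of some X^ν [4]. Examples include random interlacements and the trace of a loop soup. We identify σ ∈ {−1,1}^V with X = {x : σ_x = 1}.

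### Previous results

For the nearest-neighbour Ising model in zero field, the following was known.

- Forsström, Gantert and Steif [4, Theorems 3.1 and 6.3] proved that the model on ℤ is always representable, and that the model on ℤ^d, d ≥ 2, is not representable for small β. They asked whether it is representable for any β > 0 when d ≥ 2 [4, Question 2].
- Bethuelsen and Forsström [1] proved that for β > β_c the plus state on ℤ² is not representable, and neither are the nontrivial mixtures of the plus and minus states on ℤ^d. They note that their method does not decide the minus state.

These results leave open the rest of the subcritical range, the critical point, the minus state for β > β_c, and the plus state for β > β_c when d ≥ 3.

The same question was asked for the infinite cluster of percolation [4, Question 4], and a negative answer was predicted in [1]. In related work, Spinka [9] characterized Bernoulli domination for processes with finite shocks. Forsström [3] found representable Markov chains on finite trees and on trees made of finitely many rays joined at a vertex.

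### New results

A *ferromagnetic coupling* is an even, finitely supported function J : ℤ^d → [0,∞) with J_0 = 0 whose support generates the group ℤ^d. The Ising model with coupling J and field h has formal weight

$$\exp\Big(\sum_{\{x,y\}}J_{x-y}\sigma_x\sigma_y+h\sum_x\sigma_x\Big).$$

The usual model has J_x = β·1{|x| = 1} with β > 0.

**Theorem 1.** Let d ≥ 2, let J be a ferromagnetic coupling, and let h ≥ 0. Then no Gibbs measure of the Ising model is representable. Moreover, there is ε = ε(J) > 0 such that the same holds for all h > −ε.

This settles Question 2 of [4]. One step of the proof holds for arbitrary interactions.

**Theorem 2.** Consider a real-valued, translation-invariant, finite-range interaction on {0,1}^{ℤ^d}. Suppose that one of its Gibbs measures is representable. Then there is exactly one translation-invariant Gibbs measure. This measure is representable, and its two-point covariance decays exponentially.

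The next theorem settles Question 4 of [4]. It applies to Bernoulli percolation for all p_c < p < 1, and to the free and wired random-cluster measures with q ≥ 1 and p < 1 whenever they percolate.

**Theorem 3.** Consider a translation-invariant bond or site percolation on ℤ^d that is stochastically dominated by Bernoulli percolation with some parameter p < 1. Suppose it has an infinite cluster with positive probability. Then the set of vertices lying in infinite clusters is not representable.

Both the sign of the field and the geometry matter in Theorem 1.

**Theorem 4.** The minus state of the Ising model is representable in the following cases.

(a) On ℤ^d, when $2e^{2h}\prod_{x:J_x>0}\big(2\cosh 2J_x\big)\le1$.

(b) On the Δ-regular tree, Δ ≥ 3, in zero field, when the nearest-neighbour coupling satisfies β ≥ Δ log 3/(2(Δ−2)).

In (b) we have (Δ−1) tanh β > 1, which is the phase coexistence regime of the tree. So Theorem 2 also fails on trees. We do not determine the exact set of negative fields for which the model on ℤ^d is representable.

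### Method

We start from the idea of Mai, Schenk and Scherer [8] for exogenous shock models. The law of a common shock is an alternating product of joint distribution functions, and a common shock can be told apart from a coincidence of smaller shocks by its order of magnitude. In the present setting, the alternating product is the Möbius inversion of [4, Lemma 2.12].

We apply this idea to three or four distant sites. The logarithm of the alternating product contains an Ursell function, which is negative, and products of covariances, which must compensate for it. We show that the Ursell function decays no faster than the exponential rate given by the length of a star joining the sites. The compensating terms decay at least at the rate given by two or three pairwise distances. In dimension at least two the star can be made strictly shorter, and the common shock would then have negative intensity. This comparison needs exponential decay of correlations, which Theorem 2 deduces from representability itself.

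We use the following standard facts [5, Chapters 3 and 6].

- **FKG.** Under a strictly positive log-supermodular law on the subsets of a finite set, increasing functions have nonnegative covariance. Finite ferromagnetic Ising measures are log-supermodular.
- **Griffiths.** For nonnegative couplings and fields, the expectation of a product of spins is nonnegative and nondecreasing in every coupling and field.
- The plus and minus states μ^± are translation invariant, and every Ising Gibbs measure lies stochastically between them.
- For finite-range interactions, weak limits of finite-volume Gibbs distributions are Gibbs measures.

## 2. Alternating products

For X = X^ν and finite A,

$$P(X\cap A=\emptyset)=\exp\big(-\nu\{K:K\cap A\ne\emptyset\}\big). \tag{1}$$

Suppose P(x ∉ X) > 0 for all x. Then ν{K ∋ x} < ∞, and inclusion–exclusion gives, for finite nonempty B,

$$\prod_{I\subseteq B}P(X\cap I=\emptyset)^{(-1)^{|I|}}=\exp\big(\nu\{K\supseteq B\}\big)\ge1. \tag{2}$$

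The events {K ⊇ B} form a countable generating π-system of sets of finite measure that cover the space. Hence the law of X determines ν. In particular, ν is translation invariant if X is.

Write m_x = Eσ_x, $\bar\sigma_x=\sigma_x-m_x$, and

$$c_{xy}=E[\bar\sigma_x\bar\sigma_y],\qquad u_3(x,y,z)=E[\bar\sigma_x\bar\sigma_y\bar\sigma_z].$$

If the law is invariant under σ ↦ −σ, write

$$u_4(x,y,z,w)=E[\sigma_x\sigma_y\sigma_z\sigma_w]-c_{xy}c_{zw}-c_{xz}c_{yw}-c_{xw}c_{yz}.$$

**Lemma 5.** Let X be representable. Let x_1,…,x_k be distinct sites with a common mean m ∈ (−1,1), and put $\delta=\max_{i\neq j}c_{x_ix_j}$. Suppose that k = 3, or that k = 4 and the law is invariant under σ ↦ −σ. Then

$$-u_k(x_1,\dots,x_k)\le C\,\delta^{k-1},$$

where C depends only on m.

*Proof.* Put $\xi_i=-\bar\sigma_{x_i}/(1-m)$, so that

$$1\{x_i\notin X\}=\tfrac{1-m}{2}(1+\xi_i).$$

Let $a_{ij}=E[\xi_i\xi_j]=c_{x_ix_j}/(1-m)^2$ and $s=\sum_{i<j}a_{ij}$. The factors (1−m)/2 cancel in (2) when |B| ≥ 2. Taking |B| = 2 shows that a_{ij} ≥ 0. Also δ ≤ 1.

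For k = 3, (2) reads

$$1+s-\frac{u_3}{(1-m)^3}\le(1+a_{12})(1+a_{13})(1+a_{23}).$$

The right side is 1 + s + O(δ²), as required.

For k = 4 the odd moments vanish, and (2) reads

$$1+s+E[\sigma_{x_1}\sigma_{x_2}\sigma_{x_3}\sigma_{x_4}]\ \ge\ \frac{\prod_{i<j<l}(1+a_{ij}+a_{il}+a_{jl})}{\prod_{i<j}(1+a_{ij})}.$$

The right side is smooth on [0,1]^6. Set all but two variables a, a′ to zero. The right side then equals 1 + a + a′ if the two pairs share an index, and (1+a)(1+a′) if they do not. This determines its Taylor polynomial of degree two. It therefore equals

$$1+s+a_{12}a_{34}+a_{13}a_{24}+a_{14}a_{23}+O(\delta^3),$$

and u_4 ≥ −Cδ³. ∎

## 3. The size of the shocks

For finite shocks, Spinka [9] showed that Bernoulli domination is equivalent to an exponential moment for the shock size. We need one direction, in a form that allows infinite shocks, and we prove it by an entropy argument. Let Λ_n = [−n,n]^d ∩ ℤ^d.

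**Lemma 6.** Let X = X^ν ⊆ ℤ^d be translation invariant. Suppose that for some ρ < 1 we have P(A ⊆ X) ≤ ρ^{|A|} for all finite A. Then there are M, γ > 0 such that

$$T_k:=\nu\{K:0\in K,\ |K|\ge k\}\le Me^{-\gamma k}\qquad(k\ge1).$$

In particular, ν is carried by finite sets.

*Proof.* By (1), T_k ≤ T_1 < ∞. Put L = log(1+(e−1)ρ) < 1 and N = |X ∩ Λ_n|. Then

$$Ee^{N}=\sum_{A\subseteq\Lambda_n}(e-1)^{|A|}P(A\subseteq X)\le e^{L|\Lambda_n|}. \tag{3}$$

Choose M ≥ T_1 so large that κ := 1 − e^{−M} − L > 0. Fix k with T_k > 0, and let

$$\mathcal F_n=\{K:|K|\ge k,\ K\cap\Lambda_n\ne\emptyset\}.$$

We have

$$\nu(\mathcal F_n)=\sum_{x\in\Lambda_n}\int\frac{1\{x\in K,\ |K|\ge k\}}{|K\cap\Lambda_n|}\,d\nu(K).$$

Every summand is at most T_1. If x + Λ_r ⊆ Λ_n, translation invariance bounds the summand by

$$\int\frac{1\{0\in K,\ |K|\ge k\}}{|K\cap\Lambda_r|}\,d\nu(K).$$

By dominated convergence, this integral has a limit at most T_k/k as r → ∞. Letting n → ∞ and then r → ∞ gives

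$$\limsup_n\ \nu(\mathcal F_n)/|\Lambda_n|\le T_k/k. \tag{4}$$

Let t = M/T_k ≥ 1. Let Q be the law of the Poisson process whose intensity is tν on 𝓕_n and ν elsewhere. Its relative entropy with respect to the original law P is

$$H(Q\,|\,P)=\nu(\mathcal F_n)(t\log t-t+1)\le\nu(\mathcal F_n)\,t\log t.$$

Under Q, each site of Λ_n is covered with probability at least 1 − e^{−tT_k} = 1 − e^{−M}. Jensen's inequality gives

$$E_QN\le H(Q\,|\,P)+\log E_Pe^N.$$

Divide by |Λ_n| and use (3) and (4). We obtain κ ≤ (M/k) log(M/T_k), which is the claim with γ = κ/M. ∎

**Proof of Theorem 3.** Let X be the set of vertices in infinite clusters. For site percolation, P(A ⊆ X) ≤ p^{|A|}. For bond percolation, a finite set A contains at least |A|/2 vertices of one parity. These have disjoint sets of incident edges, and each has an open incident edge if A ⊆ X. Domination gives

$$P(A\subseteq X)\le\big(1-(1-p)^{2d}\big)^{|A|/2}.$$

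Suppose X = X^ν. By Lemma 6, ν is carried by finite sets. Since X is nonempty with positive probability, some finite K has ν({K}) > 0.

Consider the event that K is a shock, and the event that no shock meets the outer nearest-neighbour boundary of K. They concern disjoint families of sets, so they are independent. Both have positive probability. On their intersection, X has a finite connected component. This is impossible, because every vertex of X starts an infinite self-avoiding path in X. ∎

## 4. Proof of Theorem 2

Write the interaction in lattice gas form. It is then a translation-invariant real function Φ on finite nonempty sets that vanishes on sets of ℓ^∞-diameter greater than some R ≥ 1. For finite Λ and η ⊆ Λ^c, the finite-volume distribution is

$$\mu_\Lambda^\eta(S)\ \propto\ \exp\sum_{A\subseteq S\cup\eta,\ A\cap\Lambda\ne\emptyset}\Phi(A),\qquad S\subseteq\Lambda.$$

In this section, two sites are adjacent if their ℓ^∞-distance is at most R, and ∂Λ is the corresponding outer boundary. Thus μ_Λ^η depends only on η ∩ ∂Λ.

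All single-site conditional probabilities lie in [α, 1−α] for some α > 0. Hence every Gibbs measure satisfies

$$\alpha^{|A|}\le P(X\cap A=S)\le(1-\alpha)^{|A|}\qquad(S\subseteq A,\ A\text{ finite}). \tag{5}$$

For finite I and K, define

$$Z(I)=\sum_{S\subseteq I}\exp\sum_{\emptyset\neq A\subseteq S}\Phi(A),\qquad \nu_\Phi(K)=\sum_{I\subseteq K}(-1)^{|K\setminus I|}\log Z(I).$$

Then ν_Φ(∅) = 0 and log Z(I) = Σ_{K⊆I} ν_Φ(K).

Suppose K splits into nonempty parts K_1, K_2 with no adjacency between them. Then log Z(I) = log Z(I∩K_1) + log Z(I∩K_2) for I ⊆ K, so the alternating sum vanishes. Thus ν_Φ is carried by connected sets.

**Lemma 7.** Some Gibbs measure is representable if and only if ν_Φ(K) ≥ 0 for all finite K. In that case, the law of $X^{\nu_\Phi}$ is the Gibbs measure $\lim_n\mu^\emptyset_{\Lambda_n}$.

*Proof.* Suppose X^ν has a Gibbs law. For finite Λ and I ⊆ Λ, the Gibbs property and (1) give

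$$\log Z(I)=\log\frac{P\big(X\cap(\partial\Lambda\cup(\Lambda\setminus I))=\emptyset\big)}{P\big(X\cap(\partial\Lambda\cup\Lambda)=\emptyset\big)}=\nu\{K:K\cap\partial\Lambda=\emptyset,\ \emptyset\ne K\cap\Lambda\subseteq I\}.$$

For nonempty Λ, Möbius inversion yields ν_Φ(Λ) = ν{K : K ∩ ∂Λ = ∅, K ⊇ Λ} ≥ 0.

Conversely, suppose ν_Φ ≥ 0 and use it as an intensity. Let X_Λ be the union of the shocks contained in Λ. Then P(X_Λ ⊆ I) = Z(I)/Z(Λ) for I ⊆ Λ, so X_Λ has law μ_Λ^∅. As n → ∞, $X_{\Lambda_n}$ increases to $X^{\nu_\Phi}$, whose law is therefore Gibbs. ∎

Now assume that some Gibbs measure is representable, and let $X=X^{\nu_\Phi}$. Its law is a translation-invariant Gibbs measure. By (5) and Lemma 6, there is θ > 0 with

$$C_0:=\sum_{K\ni0}\nu_\Phi(K)e^{\theta|K|}<\infty.$$

*Exponential decay.* By (2),

$$P(x,y\notin X)=P(x\notin X)\,P(y\notin X)\exp\big(\nu_\Phi\{K\supseteq\{x,y\}\}\big).$$

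A connected set containing x and y has at least ‖x−y‖_∞/R elements. So the exponent is at most $C_0e^{-\theta\|x-y\|_\infty/R}$, and the covariance decays exponentially.

*Uniqueness.* Let Λ = Λ_n. Let Y be the sum of the sizes of the shocks that meet ∂Λ. The exponential formula for Poisson processes gives $Ee^{\theta Y}\le e^{C_0|\partial\Lambda|}$.

For η ⊆ ∂Λ, let 𝓔_η = {X ∩ ∂Λ = η}. By Jensen's inequality and (5),

$$E[Y\mid\mathcal E_\eta]\le\theta^{-1}\big(C_0+\log(1/\alpha)\big)|\partial\Lambda|.$$

Given 𝓔_η, the set X ∩ Λ has law μ_Λ^η. The set X_Λ is independent of 𝓔_η, so it still has law μ_Λ^∅. A connected shock that meets both Λ and its complement meets ∂Λ. Hence X ∩ Λ and X_Λ differ in at most Y sites. We have coupled μ_Λ^η and μ_Λ^∅ with O(|∂Λ|) expected disagreements, uniformly in η.

Let f be a local function, and let f_Λ be the average of those translates of f that depend only on sites in Λ. Changing one site changes f_Λ by O(1/|Λ|). So every translation-invariant Gibbs measure μ′ satisfies

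$$\mu'(f)=\int\mu_\Lambda^\eta(f_\Lambda)\,d\mu'(\eta)=\mu_\Lambda^\emptyset(f_\Lambda)+O(|\partial\Lambda|/|\Lambda|).$$

Letting n → ∞ shows that μ′(f) does not depend on μ′. ∎

## 5. Star bounds for Ursell functions

**Proposition 8.** In a finite Ising model with nonnegative pair couplings and field h ≥ 0, the following hold for all vertices o, x, y, z, w.

(a) $c_{xy}\ge c_{xo}\,c_{yo}$.

(b) $-u_3(x,y,z)\ge2m_o\,c_{xo}\,c_{yo}\,c_{zo}$.

(c) If h = 0, then $-u_4(x,y,z,w)\ge2\,c_{xo}\,c_{yo}\,c_{zo}\,c_{wo}$.

Part (a) is due to Graham [6], who also proved related improvements of the GHS and Lebowitz inequalities. In (b) and (c) it is essential for us that the centre o is arbitrary. The proof adds one conditioning step to Lebowitz's argument [7], which uses Percus's duplicate variables.

*Proof.* Let D be a random subset with a strictly positive log-supermodular law. Let F and G be increasing functions of D, and put χ = 1{o ∈ D}. The conditional laws given χ are log-supermodular. So FKG gives

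$$\operatorname{Cov}(F,G)\ge\operatorname{Cov}\big(E[F|\chi],E[G|\chi]\big)=\frac{\operatorname{Cov}(F,\chi)\operatorname{Cov}(G,\chi)}{\operatorname{Var}\chi}\ge4\operatorname{Cov}(F,\chi)\operatorname{Cov}(G,\chi). \tag{6}$$

Taking D = X, F = σ_x and G = σ_y proves (a).

For (b) and (c), let σ′ be an independent copy of σ, and set

$$q=\frac{\sigma-\sigma'}2,\qquad t=\frac{\sigma+\sigma'}2,\qquad D=\{v:\sigma_v\ne\sigma'_v\}.$$

For a vertex set A and g ≥ 0, let Z_g(A) and ⟨·⟩_{A,g} denote the partition function and expectation of the Ising model on A with couplings 2J, field g and free boundary.

We have σ_uσ_v + σ′_uσ′_v = 2(q_uq_v + t_ut_v) and σ_v + σ′_v = 2t_v. Hence, given D, the configurations q on D and t on D^c are independent, with laws ⟨·⟩_{D,0} and ⟨·⟩_{D^c,2h}. They vanish elsewhere. The law of D is proportional to Z_0(D) Z_{2h}(D^c).

This law is log-supermodular. Indeed, for v ∉ A,

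$$\frac{Z_g(A\cup\{v\})}{Z_g(A)}=2\Big\langle\cosh\Big(g+2\sum_{u\in A}J_{uv}\sigma_u\Big)\Big\rangle_{A,g}.$$

Expanding the cosh and applying Griffiths' inequalities shows that this ratio is nondecreasing in A. So Z_g is log-supermodular. That property is preserved by complementation and by products.

Let T be t_z or t_zt_w. By Griffiths' inequalities, F = E[q_xq_y | D] and G = −E[T | D] are increasing in D. Conditional independence and (6) give

$$-\operatorname{Cov}(q_xq_y,T)\ \ge\ 4\operatorname{Cov}(q_xq_y,\chi)\,\big(-\operatorname{Cov}(T,\chi)\big)\ \ge\ 0. \tag{7}$$

Here χ = (1 − σ_oσ′_o)/2, so

$$\chi-E\chi=-m_o(t_o-m_o)-\tfrac12\bar\sigma_o\bar\sigma'_o.$$

Expanding in the independent centred variables $\bar\sigma,\bar\sigma'$ gives

$$\operatorname{Cov}(q_xq_y,t_z)=\tfrac14u_3(x,y,z),\qquad \operatorname{Cov}(t_z,\chi)=-\tfrac12m_oc_{zo},$$

$$\operatorname{Cov}(q_xq_y,\chi)=\tfrac14\big(c_{xo}c_{yo}-m_ou_3(x,y,o)\big).$$

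The first identity and (7) show that u_3 ≤ 0 for all triples. Since m_o ≥ 0, it follows that Cov(q_xq_y, χ) ≥ c_{xo}c_{yo}/4. Substituting into (7) with T = t_z proves (b).

When h = 0, the same expansion gives

$$\operatorname{Cov}(q_xq_y,t_zt_w)=\tfrac18u_4(x,y,z,w),\qquad\operatorname{Cov}(t_zt_w,\chi)=-\tfrac14c_{zo}c_{wo}.$$

Now (7) with T = t_zt_w proves (c). ∎

## 6. Proof of Theorem 1

The assumption d ≥ 2 enters only through the next lemma. It is a version of the familiar fact that a Steiner tree can be shorter than every spanning tree.

**Lemma 9.** Let τ be a norm on ℝ^d, d ≥ 2, and let k ∈ {3,4}. There are distinct x_1,…,x_k ∈ ℤ^d with

$$\sum_i\tau(x_i)<(k-1)\min_{i\ne j}\tau(x_i-x_j). \tag{8}$$

*Proof.* The condition is open and invariant under scaling, so it suffices to find points in ℝ^d. Fix a unit vector u. The unit sphere is connected, so we can move a unit vector v continuously from u to −u.

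Let k = 3. Choose v with τ(u+v) = 1, and put w = −u−v. If τ(u−v) = τ(v−w) = τ(w−u) = 2, the points u, v, w work, since 3 < 4. Otherwise take the points u−v, v−w, w−u. Their norms sum to less than 6. Their differences are ±3u, ±3v, ±3w, all of norm 3.

Let k = 4. Choose v with τ(u+v) = τ(u−v), and call this value r. The triangle inequality gives 1 ≤ r ≤ 2. If r > 4/3, take ±u, ±v. The minimum distance is r, and 4 < 3r. If r ≤ 4/3, take the four points ±u ± v. The minimum distance is 2, and 4r < 6. ∎

Let h ≥ 0, and suppose that some Gibbs measure is representable. By Theorem 2, μ^+ = μ^−. So there is a unique Gibbs measure μ. It is translation invariant and representable, and c(x) := c_{0x} decays exponentially.

By uniqueness, μ is the limit of the free-boundary measures, so Proposition 8 and FKG hold for μ. If h = 0, then μ is invariant under σ ↦ −σ. If h > 0, its magnetization satisfies 0 < tanh h ≤ m < 1, by Griffiths' inequalities and (5).

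We claim that c(x) > 0 when J_x > 0. Condition on all spins except σ_0 and σ_x. The conditional covariance is strictly positive, because the two spins have a positive coupling. The two conditional means are increasing local functions, so their covariance is nonnegative. This proves the claim.

By Proposition 8(a), c(x+y) ≥ c(x)c(y). Since the support of J is symmetric and generates ℤ^d, we have 0 < c ≤ 1 everywhere. By Fekete's lemma, the limit

$$\tau(x)=-\lim_{n\to\infty}\frac1n\log c(nx)$$

exists and is finite for x ∈ ℤ^d. It is even, subadditive and homogeneous under positive integers, so it extends to a seminorm on ℝ^d. Exponential decay makes it a norm.

Take k = 3 if h > 0, and k = 4 if h = 0. Choose x_1,…,x_k as in Lemma 9. Proposition 8 with o = 0 gives

$$-u_k(nx_1,\dots,nx_k)\ge\exp\Big(-n\sum_i\tau(x_i)-o(n)\Big).$$

Lemma 5 gives

$$-u_k(nx_1,\dots,nx_k)\le\exp\Big(-n(k-1)\min_{i\ne j}\tau(x_i-x_j)+o(n)\Big).$$

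For large n these bounds contradict (8). So no Gibbs measure is representable when h ≥ 0.

Finally, Lemma 7 provides a finite K with ν_Φ(K) < 0 at h = 0. This quantity is continuous in h, so it remains negative for |h| < ε. Applying Lemma 7 again completes the proof. ∎

## 7. Proof of Theorem 4

Let G be a finite graph with vertex weights λ_v > 0 and edge weights b_{uv} > 1. For a vertex set I, put

$$Z_G(I)=\sum_{S\subseteq I}\ \prod_{v\in S}\lambda_v\prod_{uv\in E(G),\ u,v\in S}b_{uv}.$$

The Ising model with minus boundary condition corresponds to

$$b_{uv}=e^{4J_{uv}},\qquad\lambda_v=\exp\Big(2h-2\sum_uJ_{uv}\Big), \tag{9}$$

where the sum runs over all neighbours of v in the infinite graph.

Every real function of I is a unique linear combination of the functions 1{K ⊆ I}. Write f ⪰ 0 if all its coefficients are nonnegative, and f ⪯ g if g − f ⪰ 0. The functions f ⪰ 0 form a cone that is closed under products and limits.

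It suffices to prove log Z_G ⪰ 0 for all finite induced subgraphs G. The construction in the second half of Lemma 7, which works on any locally finite graph, then represents the minus state.

Call f *δ-small* if f ⪰ 0 and f² ⪯ δf. We need two facts.

**(i)** *If f is δ-small with δ < 1, then log(1+f) ⪰ 0, and p = f/(1+f) is δ/(1−δ)-small.*

Indeed, 0 ≤ f ≤ δ pointwise, and f^{j+1} ⪯ f^j for j ≥ 1. Pairing consecutive terms of the logarithmic series gives log(1+f) ⪰ 0. Next,

$$p=(f-f^2)\sum_{j\ge0}f^{2j}\succeq(1-\delta)f,\qquad f-p=fp\succeq0.$$

Hence p² ⪯ f² ⪯ δf ⪯ (δ/(1−δ))p.

**(ii)** *If p is δ′-small and g = 1 + (b−1)p with b > 1, then g² ⪯ (2 + (b−1)δ′)g.*

Indeed, the difference of the two sides is 1 + (b−1)δ′ + (b−1)²(δ′p − p²).

We now use the telescoping recursion of Weitz [10]. Put R_{G,v} = Z_G/Z_{G−v} − 1, where Z_{G−v} is evaluated at I∖{v}. Let u_1,…,u_l be the neighbours of v. Let G_i be the graph G − v with $\lambda_{u_j}$ multiplied by $b_{vu_j}$ for each j ≤ i, and put $R_i=R_{G_{i-1},u_i}$. Then

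$$R_{G,v}=\lambda_v1\{v\in I\}\prod_{i=1}^l\frac{Z_{G_i}}{Z_{G_{i-1}}}=\lambda_v1\{v\in I\}\prod_{i=1}^l\Big(1+(b_{vu_i}-1)\frac{R_i}{1+R_i}\Big).$$

By (i) and (ii), if every R_i is δ-small, then so is R_{G,v}, provided that

$$\lambda_v\prod_{i=1}^l\Big(2+(b_{vu_i}-1)\frac{\delta}{1-\delta}\Big)\le\delta. \tag{10}$$

*Case (a).* Take δ = 1/2. Then (10) becomes

$$\lambda_v\prod_{u\sim v}(1+b_{uv})\le\tfrac12.$$

By (9), the hypothesis gives this inequality at every vertex. It is inherited by each G_i: a neighbour u of v loses the factor 1 + b_{uv} and gains a factor of at most b_{uv}. By induction on the number of vertices, every R_{G,v} is δ-small.

*Case (b).* Here b = e^{4β} and λ = b^{−Δ/2}. Take δ = 1/b. Then (10) follows from λ3^Δ ≤ 1/b, which is the hypothesis. Since G is a forest, the u_i lie in different components of G − v. Hence $R_i=R_{G-v,u_i}$ with the original weights, and the same induction applies.

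In both cases, log Z_G = log Z_{G−v} + log(1 + R_{G,v}). By (i) and induction, log Z_G ⪰ 0. ∎

## References

1. S. A. Bethuelsen and M. P. Forsström, *Mixing for Poisson representable processes and consequences for the Ising model and the contact process*, arXiv:2501.14445.
2. C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, *Correlation inequalities on some partially ordered sets*, Comm. Math. Phys. 22 (1971), 89–103.
3. M. P. Forsström, *Poisson representations for tree-indexed Markov chains*, arXiv:2501.14428.
4. M. P. Forsström, N. Gantert and J. E. Steif, *Poisson representable processes*, arXiv:2401.13412.
5. S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems*, Cambridge University Press, 2017.
6. R. Graham, *Correlation inequalities for the truncated two-point function of an Ising ferromagnet*, and *An improvement of the Griffiths–Hurst–Sherman inequality for the Ising ferromagnet*, both in J. Stat. Phys. 29 (1982).
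7. J. L. Lebowitz, *GHS and other inequalities*, Comm. Math. Phys. 35 (1974), 87–92.
8. J.-F. Mai, S. Schenk and M. Scherer, *Exchangeable exogenous shock models*, Bernoulli 22 (2016), 1278–1299.
9. Y. Spinka, *Finitary codings and stochastic domination for Poisson representable processes*, arXiv:2506.04797.
10. D. Weitz, *Counting independent sets up to the tree threshold*, Proceedings of STOC 2006, 140–149.
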